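\documentclass[aps,pra,amsmath,amssymb]{revtex4}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{{\rm tr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cB}{{\cal B}}

\begin{document}

\title{Which intractability assumptions imply no-signaling?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which limits on computation force an arbitrary gate, added to quantum mechanics, to respect no-signaling. We prove that every superluminal gate solves the collision problem with a constant number of queries and makes all of statistical zero knowledge ({\bf SZK}) tractable. No-signaling therefore follows from the physical intractability of any one problem in {\bf SZK}. If the gate singles out no basis for the systems it does not act on, it also beats Grover's algorithm by at least a constant factor. For such gates, no-signaling is equivalent to the optimality of Grover's query count. No larger speed-up can be guaranteed: we construct superluminal gates which, even when used without limit, leave that count intact up to a factor arbitrarily close to one. The constant gate, previously proposed as a computationally harmless superluminal gate, is shown to give an exponential speed-up.
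\end{abstract}
\maketitle

\section{Introduction}

Entanglement cannot carry messages in quantum mechanics (QM), and quantum computers cannot search a list of $N$ items with $o(\sqrt N)$ queries \cite{bbbv}. Both facts are fragile. Familiar nonlinear variants of QM allow superluminal signals \cite{gisin} and solve {\bf NP}-complete problems efficiently \cite{al,aar05}. One may therefore ask whether no-signaling can be derived from an assumption about computation.

Srikanth \cite{sri} argued that the intractability of {\bf NP}-complete problems is not enough, because there are {\em polynomial superluminal gates}, which signal but do not make those problems easy. His example was the `constant gate', which Theorem 1 of Ref.~\cite{sri} asserts leaves {\bf BQP} unchanged.

Later work has proceeded model by model. Bao, Bouland and Jordan \cite{bbj} studied final state projection, modified Born rules, cloning and postselection. In each, signaling is possible exactly when one can search with fewer queries than Grover's algorithm, and they suggested that the connection is general. They also made the search algorithm of Ref.~\cite{al} rigorous for differentiable maps on pure states (see also Refs.~\cite{cy,fkm}), but could not relate general maps to signaling. Aaronson, Bouland, Fitzsimons and Lee \cite{abfl} gave a milder model, the non-collapsing measurement. It signals, and it solves the class {\bf SZK}, which includes graph isomorphism and approximate lattice problems. Search in that model costs $\tilde\Theta(N^{1/3})$ when both queries and measurements are counted \cite{abfl,mp}, and one query when measurements are free. Ref.~\cite{mp2} gives lower bounds for an adaptive version.

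Here we treat all gates at once, deterministic or random. We call a gate {\em covariant} if it prefers no basis for the systems it does not act on. The results are as follows.

(a) Every superluminal gate solves the collision problem and {\bf SZK} (Theorem \ref{thm:szk}). So no-signaling does follow from an intractability assumption.

(b) Every covariant superluminal gate saves a constant fraction of Grover's queries (Theorem \ref{thm:grover}). This extends the equivalence of Ref.~\cite{bbj}, between signaling and beating Grover, from four models to all covariant gates.

(c) The fraction saved can be arbitrarily small, even if the gate is free (Theorem \ref{thm:echo}). So the $\Omega(\sqrt N)$ bound does not imply no-signaling.

(d) A covariant superluminal gate avoids an exponential speed-up of search only if it is random and continuous, and lets its user receive signals but not send them (Theorem \ref{thm:exp}).

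The article has two parts. Part I sets up the model and proves (d) and (c). Part II proves (a) and (b), in the form of two computational tests that detect any violation of no-signaling, and then considers possible objections.

\section{Part I: Gates and their computational power}

\subsection{Superluminal gates}

As in Refs.~\cite{sri,bbj}, the world is always in a pure state, accompanied by a classical record, and operations occur in a definite order. Systems are finite dimensional. A {\em standard operation} is a family $\{K_j\}$ with $\sum_jK_j^\dag K_j=I$. With probability $\|K_j\psi\|^2$ it records $j$ and collapses the state to the ray of $K_j\psi$. Discarded systems are merely set aside.

A {\em gate} $\Gamma$ has fixed input and output systems $A$ and $A'$, and writes any classical output in $A'$. For every remaining system $R$ and every pure state $\psi$ of $AR$, it specifies a random pure state $\Gamma(\psi)$ of $A'R$. Apart from the measurability needed to compose gates, we require only that unentangled spectators be ignored:
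\begin{equation}
\Gamma(\psi\otimes e)=\Gamma(\psi)\otimes e .
\label{eq:spec}
\end{equation}
Equations between random states are meant in distribution. The mean output, a density operator on $A'R$, is written $\bar\Gamma(\psi)$.

The gate is {\em deterministic} if each $\Gamma(\psi)$ is a single ray, and {\em continuous} if $\bar\Gamma$ is continuous for every $R$. It is {\em covariant} if
\begin{equation}
\Gamma\big((I\otimes V)\psi\big)=(I\otimes V)\,\Gamma(\psi)
\quad\mbox{for every isometry } V:R\to R'.
\label{eq:cov}
\end{equation}
Non-unitary matrices followed by renormalization are covariant, and so are non-collapsing measurements of $A$. Gates defined branch by branch in a preferred basis of $R$ \cite{al} need not be.

A gate can signal in two ways. It {\em transmits} if $\tr_{A'}\bar\Gamma(\psi)\neq\tr_A\ket\psi\bra\psi$ for some $\psi$. It {\em receives} if Bob, applying standard operations and one use of $\Gamma$ to his part of a shared state, can obtain statistics that depend on which standard operation Alice previously applied to hers. It is {\em superluminal} if it does either.

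Call $\Gamma$ {\em standard} if there is a quantum channel $\Lambda$ with $\bar\Gamma(\psi)=(\Lambda\otimes{\rm id})(\ket\psi\bra\psi)$ for all $R$ and $\psi$. In any circuit the mean state then evolves linearly, so replacing $\Gamma$ by $\Lambda$ changes no statistics.

We first reduce all signals to a single kind. A {\em probe} is a circuit with one input qubit that uses $\Gamma$ at most once and then accepts or rejects. For $\xi\in\mathbb C^2$, let $F(\xi)$ be $\|\xi\|^2$ times its acceptance probability on the unentangled input $\xi/\|\xi\|$, with $F(0)=0$. The {\em bias} of the probe is
\begin{equation}
\gamma=\tfrac12\big|F(\ket+)+F(\ket-)-F(\ket0)-F(\ket1)\big| .
\end{equation}
The following lemma is a form of the known argument that no-signaling forces linearity \cite{gisin,sbg}.

\begin{lem}
The following are equivalent: (i) $\Gamma$ is superluminal; (ii) $\Gamma$ is not standard; (iii) $\Gamma$ has a probe with $\gamma>0$.
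\label{lem:probe}
\end{lem}

{\bf Proof.} Channels do not signal, so (i) implies (ii). Given (iii), let Alice measure half of a Bell pair in the basis $\{\ket0,\ket1\}$ or $\{\ket+,\ket-\}$, and let Bob probe the other half. This gives (i).

Assume (ii). For a system $C$ and an operator $0\le E\le I$ on $A'C$, put $Y(u)=\|u\|^2\,\tr[E\,\bar\Gamma(u/\|u\|)]$ for vectors $u$ of $AC$, with $Y(0)=0$. Suppose that for all $C,E,u,v$,
\begin{equation}
Y(u+v)+Y(u-v)=2Y(u)+2Y(v).
\label{eq:par}
\end{equation}
By the argument of Jordan and von Neumann \cite{jvn}, $[Y(u+v)-Y(u-v)]/4$ is then symmetric and additive in each variable. It is bounded on bounded sets, hence real bilinear. Since $Y(iu)=Y(u)$, $Y$ is a Hermitian form.

This holds for every $E$, so $\bar\Gamma(\psi)=\Lambda_C(\ket\psi\bra\psi)$ for a linear, positive, trace-preserving map $\Lambda_C$. Let $\Lambda$ be this map for trivial $C$. By Eq.~(\ref{eq:spec}), $\Lambda_C$ and $\Lambda\otimes{\rm id}$ agree on pure product states, which span all operators. Hence $\Lambda$ is completely positive and $\Gamma$ is standard, a contradiction.

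So Eq.~(\ref{eq:par}) fails for some $C,E,u,v$. Scale $u,v$ by a common factor so that $K=\ket u\bra0+\ket v\bra1$ is a contraction. The probe performs $\{K,\sqrt{I-K^\dag K}\}$ and rejects on the second outcome. Otherwise it applies $\Gamma$, measures $\{E,I-E\}$ and accepts on $E$. Then $F(\xi)=Y(K\xi)$, so $\gamma>0$. \hfill$\blacksquare$

\subsection{Exponential gates}

Let $N=2^n$, and let $f:\{0,1\}^n\to\{0,1\}$ be a black box that marks at most one item $x$. We call $\Gamma$ {\em exponential} if circuits of size ${\rm poly}(n)$ containing it decide whether an item is marked, with $O(1)$ queries and error at most $1/3$. These circuits may depend on $n$ non-uniformly and may contain arbitrary standard two-qubit gates. By the Valiant--Vazirani reduction \cite{vv}, an exponential gate gives polynomial-size circuits for all of {\bf NP}.

Most ways of signaling lead to such a gate. Case (a) below adapts Aaronson's amplification of a modified Born rule \cite{aar05}. Cases (b) and (c) follow the strategy of Abrams and Lloyd \cite{al}; in (c), covariance takes the place of the differentiability assumed in Ref.~\cite{bbj}.

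\begin{thm}
A gate is exponential if (a) it is covariant and transmits, or (b) it is not continuous, or (c) it is covariant, deterministic and superluminal.
\label{thm:exp}
\end{thm}

{\bf Proof.} (a) There are a state $\psi$ of $AR$ and a projector $\Pi$ on $R$ whose probability is $q$ before the gate and $q'>q$ after it. By Eq.~(\ref{eq:cov}) the gate cannot enlarge the support of the state of $R$, so $0<q<1$.

Let $\Psi=\psi^{\otimes k}$. Let $\Pi^*$, acting on $R^{\otimes k}$, project onto the event that $\Pi$ occurs in at least $k(q+q')/2$ copies. By Hoeffding's inequality, some $k=O(n)$ has two properties. First, $0<\mu\equiv\|\Pi^*\Psi\|^2\le1/N$. Second, after $\Gamma$ is applied to every copy, $\Pi^*$ has probability at least $1-1/N$.

Use one query to prepare $N^{-1/2}\sum_y\ket{y,f(y)}$. Controlled on $f(y)=1$, rotate a flag qubit from $\ket0$ so that it has weight $N\mu$ on $\ket1$. In fresh registers, prepare the normalized $\Pi^*\Psi$ controlled on flag 1, and the normalized $(I-\Pi^*)\Psi$ controlled on flag 0. Both states have the form $\sum_{z\in\{0,1\}^k}a_{|z|}\psi_{z_1}\otimes\cdots\otimes\psi_{z_k}$, with $\psi_0,\psi_1$ orthonormal and $|z|$ the Hamming weight. They can thus be prepared with ${\rm poly}(k)$ gates, by rotating each bit of $z$ conditionally on the weight of the earlier bits. Now apply $\Gamma$ to each copy of $A$ and measure the flag.

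If nothing is marked, the flag is a spectator in state $\ket0$. If an item is marked, the state before the gates is
\[
\Pi^*\Psi\otimes\ket{g_1}+(I-\Pi^*)\Psi\otimes\ket{g_0},
\]
where $\ket{g_j}$ is a unit vector with flag $j$. This is the image of $\Psi$ under an isometry on $R^{\otimes k}$, which commutes with the gates by Eq.~(\ref{eq:cov}). So the flag reads 1 with probability at least $1-1/N$.

(b) Measure the first register of $N^{-1/2}\sum_y\ket{y,f(y)}$ in the Hadamard basis. With probability at least $1/2$ the outcome is zero. The last qubit is then $\ket0$ if nothing is marked, and proportional to $(N-1)\ket0+\ket1$ otherwise \cite{al}. These are two known candidates at angle at least $1/N$, where the angle between rays is $\arccos|\langle\cdot|\cdot\rangle|$.

Two candidates at angle $\delta$ can be converted to any pair $u_0,u_1$ at angle $\delta'\le\delta$. Indeed, take unit vectors $e_0,e_1$ with overlap $\cos\delta/\cos\delta'$. An isometry maps the candidates to $u_j\otimes e_j$, and $e_j$ is a spectator.

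If $\Gamma$ is not continuous, there are arbitrarily close pairs, in a fixed space, whose mean outputs are at trace distance at least some fixed $c>0$. Convert the candidates to such a pair, apply $\Gamma$ and measure. Then $O(c^{-2})$ repetitions suffice.

(c) We first show that $\Gamma$ increases some angle. Let $d=\dim A$. Write a state of $A\otimes\mathbb C^d$ as a $d\times d$ matrix $M$ with $\tr M^\dag M=1$, and its output as a matrix $S(M)$. Embed the second factors of two states $M,M'$ in $\mathbb C^{2d}$ by isometries $V,V'$. Their overlap becomes $\tr(M^\dag M'X)$, where $X=(V^\dag V')^T$ can be any contraction. If no angle increases, covariance and scaling give
\[
|\tr(M^\dag M'X)|\le|\tr(S(M)^\dag S(M')X)|\quad\mbox{for all }X .
\]
The left functional of $X$ vanishes on the kernel of the right one. Hence $M^\dag M'=\zeta\,S(M)^\dag S(M')$ for a scalar $\zeta=\zeta(M,M')$ with $|\zeta|\le1$.

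Put $M_0=I/\sqrt d$. For $M=M'=M_0$, taking the trace gives $\zeta=1$, so $U=\sqrt d\,S(M_0)$ is an isometry. For $M=M_0$ and any $M'$ we get $M'=\zeta U^\dag S(M')$. Both $M'$ and $S(M')$ have norm one, so $|\zeta|=1$ and $S(M')=\bar\zeta\,UM'$. Every state of $AR$ has Schmidt rank at most $d$, so by covariance $\Gamma$ always acts as $U\otimes I$. Such a gate is not superluminal.

Thus some pair at angle $\theta_0\in(0,\pi/2)$ is mapped to a pair at angle $L\theta_0$, with $L>1$. Suppose the candidates of (b) are at angle $\delta\le\delta_0\equiv(\sqrt L-1)\theta_0$. Cut the geodesic joining the expanded pair into $m=\lceil\theta_0/\delta\rceil$ equal pieces. Their length obeys $\delta/\sqrt L\le\theta_0/m\le\delta$. By the triangle inequality, the endpoints of some piece have images at angle at least $L\theta_0/m\ge\sqrt L\,\delta$. Convert the candidates to those endpoints and apply $\Gamma$. After $O(n)$ such rounds, each of constant size, the angle exceeds $\delta_0$, and $O(1)$ repetitions decide the problem. \hfill$\blacksquare$

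\subsection{Polynomial superluminal gates}

Among covariant gates, Theorem \ref{thm:exp} leaves one possibility: a continuous random gate that only receives. We now construct one.

Fix $\epsilon>0$. The {\em echo gate} $W_\epsilon$ measures a qubit in the computational basis, with the usual probabilities $p_0,p_1$ and the usual collapse. It also reports $\nu$ further independent samples from the pre-measurement distribution $(p_0,p_1)$. Here $\nu\in\{\lfloor\epsilon\rfloor,\lceil\epsilon\rceil\}$ is chosen independently with mean $\epsilon$. This is a destructive relative of the measurement of Ref.~\cite{abfl}.

The gate is covariant and continuous. It is also superluminal. If Alice has measured her half of a Bell pair in the computational basis, Bob's samples all agree. If she has not, they disagree with probability $1-\EE\,2^{-\nu}>0$.

The usual hybrid argument \cite{bbbv,zalka} does not apply directly, since the echoes can lower the overlap between two runs of an algorithm without any query. We charge that loss to the collapse which accompanies it.

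\begin{thm}
Suppose an algorithm makes at most $T$ queries, uses $W_\epsilon$ adaptively any finite number of times, and finds the marked item with probability at least $P$, whichever item is marked. Then
\begin{equation}
\arcsin\sqrt P\le\big[2(1+\epsilon)^{3/2}\,T+1\big]\big(N^{-1/2}+N^{-1}\big).
\label{eq:lower}
\end{equation}
Deciding whether an item is marked takes $\Omega(\sqrt N/(1+\epsilon)^{3/2})$ queries.
\label{thm:echo}
\end{thm}

{\bf Proof.} Pad the algorithm so that it makes exactly $T$ queries along every record. Compare the run in which nothing is marked with the run in which $x$ is marked. For each record $h$, let $\psi_h$ and $\phi_h$ be the respective states, scaled so that their squared norms are the probabilities of $h$. Put
\[
\cF=\sum_h|\langle\psi_h|\phi_h\rangle|,\qquad
\cB=\sum_h\|\psi_h\|\,\|\phi_h\|,\qquad
\eta=\frac{\epsilon}{1+\epsilon}.
\]
Then $0\le\cF\le\cB\le1$. Define $\theta_x,\tilde\theta_x\in[0,\pi/2]$ by $\cos\theta_x=\cF$ and $\cos\tilde\theta_x=\cF+\eta(1-\cB)$. Both vanish initially, and at all times
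\begin{equation}
\cos\theta_x\le\cos\tilde\theta_x\le(1-\eta)\cos\theta_x+\eta .
\label{eq:sand}
\end{equation}

{\em Standard operations do not increase $\tilde\theta_x$.} Such an operation splits $h$ into records with vectors $K_j\psi_h,K_j\phi_h$. By the triangle inequality $\cF$ does not decrease, and by Cauchy--Schwarz $\cB$ does not increase.

{\em The echo gate does not increase $\tilde\theta_x$.} Consider a record at which it is applied. If either vector vanishes, the record contributes nothing before or after. Otherwise let $\psi,\phi$ be the normalized states, $\Pi_b$ the measured projectors, and $p_b,q_b$ their probabilities in the two states. Put
\[
o=|\langle\psi|\phi\rangle|,\qquad
o'=\sum_b|\bra\psi\Pi_b\ket\phi|,\qquad
\beta=\sum_b\sqrt{p_bq_b},
\]
so that $o\le o'\le\beta\le1$. Summing over the echoes multiplies the contributions to both $\cF$ and $\cB$ by $e=\EE\,\beta^\nu$. Since $1-\beta^\nu\le\nu(1-\beta)$, we have $1-e\le\epsilon(1-\beta)$. In units of $\|\psi_h\|\|\phi_h\|$, the change in $\cF-\eta\cB$ is
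\begin{align*}
(eo'-o)+\eta(1-e\beta)
&\ge-(1-e)\beta+\eta(1-\beta)+\eta\beta(1-e)\\
&=\eta(1-\beta)-(1-\eta)\beta(1-e)\\
&\ge(1-\beta)\,[\eta-(1-\eta)\epsilon]=0 .
\end{align*}

{\em A query increases $\tilde\theta_x$ only slightly.} Let $m_x$ be the total weight on index $x$ in the unmarked run, so that $\sum_xm_x\le1$. Form $\Psi=\bigoplus_h\psi_h$ and $\Phi=\bigoplus_h\phi_h$, with phases chosen so that $\langle\Psi|\Phi\rangle=\cF$. The oracle $O_x$ satisfies ${\rm Re}\bra\Psi O_x\ket\Psi\ge1-2m_x$, and the new value of $\cF$ is at least ${\rm Re}\bra\Psi O_x\ket\Phi$. By the triangle inequality on the unit sphere, $\theta_x$ grows by at most $2\arcsin\sqrt{m_x}$.

The query leaves $\cB$ fixed. Equation (\ref{eq:sand}) gives $1-\cos\tilde\theta_x\ge(1-\eta)(1-\cos\theta_x)$ and $1+\cos\tilde\theta_x\ge1+\cos\theta_x$. So at fixed $\cB$,
\[
0\le\frac{d\tilde\theta_x}{d\theta_x}=\frac{\sin\theta_x}{\sin\tilde\theta_x}\le\sqrt{1+\epsilon},
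\]
and $\tilde\theta_x$ grows by at most $2\sqrt{1+\epsilon}\,\arcsin\sqrt{m_x}$.

{\em Conclusion.} Since $\arcsin t\le t+t^3$ on $[0,1]$, we have $\sum_x\arcsin\sqrt{m_x}\le\sqrt N+1$. By concavity of the cosine, the right side of Eq.~(\ref{eq:sand}) is at most $\cos((1-\eta)\theta_x)$, so $\theta_x\le(1+\epsilon)\tilde\theta_x$. At the end of the algorithm, therefore,
\begin{equation}
\sum_x\theta_x\le2(1+\epsilon)^{3/2}\,T\,(\sqrt N+1).
\label{eq:sum}
\end{equation}
The output is part of the record. If an output event has probabilities $s,s'$ in the two runs, Cauchy--Schwarz gives $\cF\le\cB\le\sqrt{ss'}+\sqrt{(1-s)(1-s')}$, that is,
\[
\theta_x\ge|\arcsin\sqrt s-\arcsin\sqrt{s'}| .
\]
Let $s_x$ be the probability that the unmarked run outputs $x$. Then $\arcsin\sqrt P\le\theta_x+\arcsin\sqrt{s_x}$, with $\sum_xs_x\le1$. Averaging over $x$ gives Eq.~(\ref{eq:lower}). For the decision problem, every $\theta_x$ is at least $\arcsin\sqrt{2/3}-\arcsin\sqrt{1/3}$, and Eq.~(\ref{eq:sum}) gives the claim. \hfill$\blacksquare$
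\bigskip

Write $T_\Gamma(N,P)$ for the least number of queries needed to find a unique marked item with probability $P$, given $\Gamma$. In standard QM this number is \cite{grover,zalka}
\begin{equation}
T_0(N,P)=\big(\tfrac12+o(1)\big)\sqrt N\arcsin\sqrt P .
\label{eq:T0}
\end{equation}
Theorem \ref{thm:echo} gives $\liminf_N T_{W_\epsilon}/T_0\ge(1+\epsilon)^{-3/2}$. Thus even a law that search requires 99\% of Grover's queries would allow superluminal signals.

\section{Part II: Computational tests of no-signaling}

\subsection{A test with collisions}

In the collision problem, a black box $f:\{0,1\}^n\to\{0,1\}^{n+1}$ is either one-to-one or two-to-one, and one must decide which. In standard QM this takes $\Omega(N^{1/3})$ queries \cite{as}.

We use two facts about {\bf SZK}. First, it lies in ${\bf AM}\subseteq{\bf NP}/{\rm poly}$ \cite{ah}. Second, any instance of length $n$ reduces in polynomial time to a pair of classical sampling circuits $D_0,D_1$, whose output distributions are at total variation distance at most $2^{-n}$ or at least $1-2^{-n}$, according to the answer \cite{sv}.

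The algorithms below begin as those of Refs.~\cite{aarh,abfl} do, by measuring the value of a function. Turning a collision into one of the states $\ket0,\ket1,\ket\pm$ is a device from quantum cryptography \cite{bcmvv}. What is new is that any superluminal gate suffices to finish the computation.

\begin{thm}
A gate $\Gamma$ is superluminal if and only if it allows the collision problem to be solved with $O(1)$ queries. In that case every problem in {\bf SZK} has bounded-error circuits of polynomial size containing $\Gamma$. If $\Gamma$ is also continuous, the circuits can be taken uniform and over a fixed finite gate set, so that ${\bf SZK}\subseteq{\bf BQP}_\Gamma$.
\label{thm:szk}
\end{thm}

{\bf Proof.} A gate that is not superluminal is standard, so the bound of Ref.~\cite{as} applies to it. Otherwise, take a probe of bias $\gamma>0$.

{\em Collisions.} Prepare $N^{-1/2}\sum_x\ket{x,f(x)}$ and measure the second register. The first is left in $\ket x$ or $(\ket x+\ket{x'})/\sqrt2$. Choose a uniformly random affine function $h:\{0,1\}^n\to\{0,1\}$ and compute it into a fresh qubit. Measure the first register in the Hadamard basis. The fresh qubit is now unentangled.

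If $f$ is one-to-one, or if $h(x)=h(x')$, this qubit is $\ket0$ or $\ket1$ with equal probability. If $f$ is two-to-one, then $h(x)\ne h(x')$ with probability $1/2$. In that event the Hadamard outcome $z$ is uniform, and the qubit is $(\ket0+(-1)^{z\cdot(x\oplus x')}\ket1)/\sqrt2$, which is $\ket+$ or $\ket-$ with equal probability. The probe's acceptance probabilities for the two kinds of $f$ are thus constants that differ by $\gamma/2$. So $O(\gamma^{-2})$ queries suffice.

{\em Statistical zero knowledge.} If $\Gamma$ is not continuous, it is exponential by Theorem \ref{thm:exp}(b), and ${\bf SZK}\subseteq{\bf NP}/{\rm poly}$ gives the claim.

Let $\Gamma$ be continuous. The bias then depends continuously on the standard operations in the probe, so we may build the probe from a fixed universal gate set. Its function $F$ is continuous, with $0\le F(\xi)\le\|\xi\|^2$. For independent standard real Gaussians $Z_0,Z_1$, define the continuous function
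\[
g(p)=\EE\,F\big(\sqrt{1-p}\,Z_0\ket0+\sqrt p\,Z_1\ket1\big).
\]
Then $g(0)=F(\ket0)$ and $g(1)=F(\ket1)$. Placing a Hadamard gate before the probe leaves $g(1/2)$ unchanged, by orthogonal invariance of the Gaussian, and shifts $[g(0)+g(1)]/2$ by $\gamma$. So we may assume
\begin{equation}
\big|g(\tfrac12)-\tfrac12[g(0)+g(1)]\big|\ge\gamma/2 .
\label{eq:gap}
\end{equation}

Pad the seeds of $D_0,D_1$ to a common length $m$ that includes $n$ ignored bits. Prepare the uniform superposition of $\ket{b,r,D_b(r)}$ and measure the last register, obtaining $y$. Put $S_b=D_b^{-1}(y)$ and $p_y=|S_1|/(|S_0|+|S_1|)$. Each $S_b$ is empty or has at least $2^n$ elements. Directly from the definitions, $\EE\,p_y=1/2$, and $\EE|2p_y-1|$ equals the distance between the two distributions.

Next apply the sign $(-1)^{h(b,r)}$, with $h$ drawn from an efficiently computable $n$-wise independent family of Boolean functions. Measure $r$ in the Hadamard basis, obtaining $z$. The qubit $b$ is left unentangled, with unnormalized state $2^{-m/2}(X_0\ket0+X_1\ket1)$, where
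\[
X_b=(|S_0|+|S_1|)^{-1/2}\sum_{r\in S_b}(-1)^{h(b,r)+z\cdot r}.
\]
Feed it to the probe. Given $y$, the acceptance probability is the uniform average over $z$ of $\EE_hF(X_0\ket0+X_1\ket1)$.

We claim that this expectation is $g(p_y)+o(1)$ as $n\to\infty$, uniformly in the instance, $y$ and $z$. If not, take a sequence of counterexamples along which $p_y$ converges to some $p$. For fixed $z$ the signs are uniform and $n$-wise independent. Each fixed joint moment of $(X_0,X_1)$ therefore eventually equals its value for fully independent signs. That value tends to the corresponding moment of $(\sqrt{1-p}\,Z_0,\sqrt p\,Z_1)$. Gaussian laws are determined by their moments, so $(X_0,X_1)$ converges to this pair in distribution. Since $F$ is continuous with at most quadratic growth, and fourth moments are bounded, the expectation tends to $g(p)$. This is a contradiction.

The overall acceptance probability is thus $\EE\,g(p_y)+o(1)$. For close distributions, $p_y$ concentrates at $1/2$, and this tends to $g(1/2)$. For distant ones, $p_y$ concentrates at $0$ and $1$ with equal weights, and it tends to $[g(0)+g(1)]/2$. By Eq.~(\ref{eq:gap}), $O(\gamma^{-2})$ repetitions decide all sufficiently long instances. \hfill$\blacksquare$
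\bigskip

In particular, no continuous superluminal gate satisfies ${\bf BQP}_\Gamma={\bf BQP}$ unless ${\bf SZK}\subseteq{\bf BQP}$.

\subsection{A test with Grover search}

Theorem \ref{thm:echo} shows that a superluminal gate need not improve the exponent of search. We now show that a covariant one must improve the constant. Shortly before the end of Grover's algorithm, we weakly measure which half of the list the index lies in. In standard QM this neither helps nor hurts, to first order in the remaining time. A superluminal gate supplies a little extra information with no extra disturbance, and we use it to aim the remaining queries.

\begin{thm}
Let $\Gamma$ be covariant and fix $0<P<1$. Then $\Gamma$ is superluminal if and only if
\[
\limsup_{N\to\infty}\,T_\Gamma(N,P)/T_0(N,P)<1 .
\]
If $\Gamma$ is superluminal and continuous and does not transmit, a single use of it achieves this.
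\label{thm:grover}
\end{thm}

{\bf Proof.} If $\Gamma$ is not superluminal, it is standard and $T_\Gamma=T_0$. If it is exponential, we find each bit of $x$ by restricting the oracle to the items having that bit equal to 1, using $O(n\log n)$ queries in all. By Theorem \ref{thm:exp}, we may therefore assume that $\Gamma$ is superluminal and continuous and does not transmit.

{\em Step 1: a measurement with side information.} Take $C,E,u,v$ violating Eq.~(\ref{eq:par}), scaled so that $\|u\|^2+\|v\|^2=1$. Consider the probability of $E$ after $\Gamma$ acts on $u\otimes\ket0+v\otimes\ket1$. By covariance, a Hadamard gate on the last qubit leaves this probability unchanged. It replaces $u,v$ by $(u\pm v)/\sqrt2$, which changes $Y(u)+Y(v)$. So we may assume that the probability differs from $Y(u)+Y(v)$. By Eq.~(\ref{eq:spec}), neither vector is then zero. Let $u_0,u_1$ be their normalizations.

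Apply $\Gamma$ to
\begin{equation}
\sqrt{1-p}\;u_0\otimes\ket0+\sqrt p\;u_1\otimes\ket1 .
\label{eq:meter}
\end{equation}
Measure $\{I-E,E\}$ with result $w\in\{0,1\}$, and measure the last qubit with result $b$. By our choice of $u,v$, the continuous function $p\mapsto\Pr[w=1]$ is not affine. Since $\Gamma$ does not transmit, $\Pr[b=1]=p$.

For $0<p<1$, let $r(w|b,p)$ be the conditional law of $w$. If it did not depend on $p$, then $\Pr[w=1]$ would be affine on $(0,1)$, and hence on $[0,1]$. So there are $p_0,p_1\in(0,1)$ with
\begin{equation}
r(\cdot|b,p_0)\neq r(\cdot|b,p_1)\quad\mbox{for some }b .
\label{eq:side}
\end{equation}
By repeated bisection we can take $p_0,p_1$ arbitrarily close together, inside a fixed compact subinterval of $(0,1)$.

Now let the qubit be part of a computer in the state $\sqrt{1-p}\ket0\phi_0+\sqrt p\ket1\phi_1$. Preparing $u_b$ controlled on that qubit gives the image of the state (\ref{eq:meter}) under the isometry $\ket b\mapsto\ket b\phi_b$. By covariance, the procedure yields $(b,w)$ with the same law as before and leaves the computer in $\phi_b$. It is thus an ordinary measurement of $b$ that also supplies $w$.

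{\em Step 2: the algorithm.} Let $k$ be the first bit of the marked item $x$. By randomly exchanging the two halves of the list, we may take $k$ uniform. Let $\ket{s_0},\ket{s_1}$ be the uniform superpositions over the halves, and $\ket s=(\ket{s_0}+\ket{s_1})/\sqrt2$. Put $\alpha_*=\arcsin\sqrt P$ and $\bar p=(p_0+p_1)/2$. Fix $p_0,p_1$ so close that
\[
\ell_j=\bar p+(p_j-\bar p)/\sin^2\alpha\in(0,1),\qquad j=0,1,
\]
for all $\alpha$ near $\alpha_*$. The algorithm has two parameters, such an $\alpha$ and a small $\tau>0$.

First run $\lfloor\alpha\sqrt N/2\rfloor$ Grover iterations. The state is $\sin\alpha\ket x+\cos\alpha\ket s+o(1)$. The weight $z_N$ of the half containing $x$ does not depend on $x$, and $2z_N-1\to\sin^2\alpha$.

Controlled on the first index bit $j$, rotate a fresh qubit to have weight $\bar p+(p_j-\bar p)/(2z_N-1)=\ell_j+o(1)$ on $\ket1$. Its total weight on $\ket1$ is then exactly $p_k$. Measure it as in Step 1, obtaining $(b,w)$. Write
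\[
\ell_{j1}=\ell_j,\qquad\ell_{j0}=1-\ell_j,\qquad
\bar\ell_b=\tfrac12(\ell_{0b}+\ell_{1b}),\qquad r_j=r(w|b,p_j),
\]
and omit outcomes with $r_0=r_1=0$, which never occur. Up to $o(1)$, the unnormalized state is
\[
\sqrt{r_k}\,\Big(\sqrt{\ell_{kb}}\,\sin\alpha\,\ket x+\sqrt{\bar\ell_b}\,\cos\alpha\,\ket{t_b}\Big),
\qquad
\ket{t_b}=\sum_j\sqrt{\frac{\ell_{jb}}{2\bar\ell_b}}\,\ket{s_j}.
\]
Let $\ket a=a_0\ket{s_0}+a_1\ket{s_1}$ be the unit vector with $a_j\propto r_j\sqrt{\ell_{jb}}$ and $a_j\ge0$. It depends on $(b,w)$ but not on $x$. Rotate $\ket{t_b}$ to $\ket a$ in the plane of $\ket{s_0},\ket{s_1}$, fixing the orthogonal complement. This moves $\ket x$ by only $O(N^{-1/2})$.

Finally, apply $(2\ket a\bra a-I)(I-2\ket x\bra x)$ a total of $\lfloor\tau\sqrt N/2\rfloor$ times, and measure the index. Each application costs one query and rotates the plane of $\ket a,\ket x$ by $2\arcsin(a_k\sqrt{2/N})$ \cite{bhmt}. The success probability therefore tends to
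\begin{equation}
{\cal P}(\alpha,\tau)=\frac12\sum_{k,b,w}r_k
\Big[\sqrt{\ell_{kb}}\,\sin\alpha\,\cos(\sqrt2a_k\tau)
+\sqrt{\bar\ell_b}\,\cos\alpha\,\sin(\sqrt2a_k\tau)\Big]^2 .
\end{equation}

{\em Step 3: the gain.} The function ${\cal P}$ is smooth near $(\alpha_*,0)$, and ${\cal P}(\alpha,0)=\sin^2\alpha$. Differentiating and inserting the values of $a_k$ gives
\[
\partial_\tau{\cal P}(\alpha_*,0)=\kappa\sin2\alpha_*,\qquad
\kappa=\sum_b\bar\ell_b\sum_w\Big(\sum_k\frac{\ell_{kb}}{2\bar\ell_b}\,r_k^2\Big)^{1/2}.
\]
The weights $\ell_{kb}/2\bar\ell_b$ are positive and sum to one over $k$. A root mean square is at least the mean, so
\[
\kappa\ge\sum_b\bar\ell_b\sum_k\frac{\ell_{kb}}{2\bar\ell_b}\sum_wr_k=1 .
\]
Equality would require $r_0=r_1$ for every $(b,w)$, which Eq.~(\ref{eq:side}) excludes. Choose $1<\lambda<\kappa$. Then
\[
{\cal P}(\alpha_*-\lambda\tau,\tau)=P+(\kappa-\lambda)\,\tau\sin2\alpha_*+O(\tau^2),
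\]
which exceeds $P$ for a small fixed $\tau>0$. The number of queries is at most $[\alpha_*-(\lambda-1)\tau]\sqrt N/2$. Comparison with Eq.~(\ref{eq:T0}) completes the proof. \hfill$\blacksquare$

\subsection{Possible objections}

\paragraph{The constant gate appears to be a counterexample.}
This gate is $Q=\ket0(\bra0+\bra1)$. The simulation offered for it in Ref.~\cite{sri} succeeds with probability $1/2$ per use, and so with probability $2^{-t}$ for $t$ uses. It is not efficient. With renormalization, $Q$ amounts to postselection, which is known to be exponential \cite{aar05}.

Forbidding renormalization does not help. With $H$ the Hadamard gate and $X$ the bit flip, $QH=\sqrt2\ket0\bra0$ and $QHX=\sqrt2\ket0\bra1$. Given a permutation $\pi$ of $\{0,1\}^n$ and a target $z$, prepare $N^{-1/2}\sum_y\ket{y,\pi(y)}$. Apply $QHX^{z_i}$ to the $i$th qubit of the second register, for $i=1,\dots,n$. Each qubit is maximally mixed when $Q$ acts on it, so the norm is conserved exactly at every step. The final state is $\ket{\pi^{-1}(z),0^n}$. One query thus inverts any permutation, whereas standard QM needs exponentially many \cite{bbbv}. The asserted equality with {\bf BQP} is therefore false in the black-box setting.

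\paragraph{A lens might realize a superluminal gate.}
Ref.~\cite{sri} proposes that detecting a photon at the focus of a lens implements $Q$. Let two parallel modes $\ket0,\ket1$ have normalized, non-overlapping transverse profiles $\chi(t)$ and $\chi(t-\sigma)$. The lens takes their Fourier transforms. Detection at focal coordinate $\omega$ is described by $\hat\chi(\omega)(\bra0+e^{-i\omega\sigma}\bra1)$, which is proportional to $Q$ at $\omega=0$. However, $\int|\hat\chi(\omega)|^2e^{i\omega\sigma}d\omega$ is the overlap of the profiles, and vanishes. These operators, taken over the whole focal plane, form a complete measurement, and there is no signal. Ref.~\cite{ch} reaches the same conclusion for related arrangements.

\paragraph{Nonlinearity can be formulated without signaling.}
Our results use the assumption that a measurement really collapses the state seen by later gates. Theories in which a gate responds to a proper mixture as a whole \cite{blss}, or only to collapses in its past light cone \cite{kent}, reject that assumption. We make no claim about them.

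\paragraph{The algorithms are idealized.}
All gates here are noiseless. The circuits of Theorem \ref{thm:exp} are non-uniform and may need exponentially precise rotations. For continuous gates, Theorem \ref{thm:szk} needs neither, and calls $\Gamma$ only a constant number of times. Theorem \ref{thm:echo} is a black-box statement; an unconditional proof that $W_\epsilon$ cannot solve {\bf NP} would imply ${\bf NP}\not\subseteq{\bf BQP}$.

\section{Discussions and Conclusions}

Whether intractability explains no-signaling depends on which task is assumed hard. The hardness of brute-force search excludes covariant superluminal gates that are deterministic or that transmit. It does not exclude the echo gate, which supplies a rigorous example of the kind sought in Ref.~\cite{sri}. The hardness of the collision problem, or of any problem in {\bf SZK} for polynomial-size devices, excludes every superluminal gate.

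For search, the boundary is sharp. At each fixed $0<P<1$, Theorems \ref{thm:echo} and \ref{thm:grover} give
\[
(1+\epsilon)^{-3/2}\le\liminf_N\frac{T_{W_\epsilon}(N,P)}{T_0(N,P)}
\le\limsup_N\frac{T_{W_\epsilon}(N,P)}{T_0(N,P)}<1 .
\]
Among covariant gates, Grover's bound with its exact leading constant is equivalent to no-signaling, and the same bound with any smaller constant is not. We do not know whether Theorem \ref{thm:grover} holds for $P=1$, or without covariance.

\end{document}
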